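\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\ele}{l}
\DeclareMathOperator{\com}{c}
\DeclareMathOperator{\sub}{s}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\smalltitle}[1]{\par\medskip\emph{#1}\nopagebreak\par\smallskip}

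\title{The smallest indices of core-free maximal subgroups\\ of finite almost simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ele(S)$ be the smallest index of a proper subgroup of a finite simple group~$S$. We determine the smallest index of a core-free maximal subgroup of every almost simple group with socle~$S$. Apart from $\Aut(\mathrm{M}_{12})$, it is at most $\binom{\ele(S)}{2}$, with equality infinitely often. For every~$S$ we also determine the smallest number that is such an index in all the almost simple groups with socle~$S$ at once. Finally, we prove that $\Out S$ has at most $5.106\ldots\cdot\log_2\ele(S)$ subgroups, with the best possible constant, and we find the maximal order of growth of this number. These results give the optimal form of bounds of Ballester-Bolinches, Esteban-Romero and Jim\'enez-Seral.
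\end{abstract}

\section{Introduction}

Throughout, groups are finite unless they are called algebraic, simple groups are non-abelian, and logarithms are taken to base~$2$.

The number of random elements needed to generate a group is governed by the number of its maximal subgroups of each index. The O'Nan--Scott theorem reduces the non-abelian part of this count to almost simple groups (see \cite{BEJ2}). One therefore wants to know how small the index of a core-free maximal subgroup of an almost simple group can be, and how far this index can be chosen to depend on the socle alone.

\begin{notation}
The letter $S$ denotes a simple group, $A=\Aut(S)$, and $R$ is a group with $S\le R\le A$. We write
\begin{enumerate}
\item $\ele(S)$ for the smallest index of a proper subgroup of $S$;
\item $\ele^*(R)$ for the smallest index of a core-free maximal subgroup of $R$;
\item $\com(S)$ for the smallest \emph{common index}, that is, the smallest $v$ such that every $R$ has a core-free maximal subgroup of index $v$;
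\item $\sub(S)$ for the number of subgroups of $\Out S$.
\end{enumerate}
As in \cite{BEJ}, a maximal subgroup of $S$ is \emph{ordinary} if its $S$-conjugacy class is $A$-invariant.
\end{notation}

Ballester-Bolinches, Esteban-Romero and Jim\'enez-Seral \cite[Theorem~A]{BEJ} single out two classes $\mathfrak X$ and $\mathfrak Y$ of simple groups. The class $\mathfrak X$ consists of $\PSL_3(q)$ with $q>3$ not a square, $\PSL_n(q)$ with $n=5$ or $n\ge7$, and $\PSp_4(2^f)$ with $f\ge2$. The class $\mathfrak Y$ consists of the other groups in the first column of Table~\ref{tab}. They prove that a group $S\notin\mathfrak X\cup\mathfrak Y$ has an ordinary maximal subgroup of index $\ele(S)$, that $\com(S)\le\ele(S)^2$ for $S\in\mathfrak Y$, and that for $S\in\mathfrak X$ there is a number $v_S\le\ele(S)^2$ such that every $R$ has a core-free maximal subgroup of index $\ele(S)$ or $v_S$. They also obtain the bound $\sub(S)\le\log^3\ele(S)$ \cite[Theorem~B]{BEJ}.

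Our purpose is to replace the estimates for the indices by exact values, and the estimate for $\sub(S)$ by a sharp one.

The closest earlier result on exact degrees is due to Cannon, Holt and Unger \cite{CHU}, who give the smallest degree of a faithful permutation representation of $R$. This tells us when $\ele^*(R)=\ele(S)$. In the remaining cases their representations are usually imprimitive, and so they do not give $\ele^*(R)$. Lists of the maximal subgroups whose order is at least the cube root of the group order are given by Alavi and Burness \cite{AB} and by Yin, Lan, Liu and Chen \cite{YLLC}. The subgroups that determine $\com(S)$ can be far smaller than these.

\begin{notation}
For a group of Lie type over $\F_q$ we write $q=p^f$ with $p$ prime and $[m]=(q^m-1)/(q-1)$, and $\binom nk_q$ is the Gaussian binomial coefficient. The simple orthogonal groups of plus type are denoted by $\Orth^+_{2m}(q)$. We consider three conditions on $R$.
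\begin{itemize}
\item[(G)] $R$ acts non-trivially on the nodes of the Dynkin diagram of $S$.
\item[(T)] $S=\Orth_8^+(q)$ and $R$ permutes the three end nodes of the diagram transitively.
\item[(I)] $S=\Orth_{2m}^+(3)$ and no $A$-conjugate of $R$ lies in the projective isometry group of the quadratic form.
\end{itemize}
\end{notation}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll}
\hline
$S$ & $\ele(S)$ & Condition on $R$ & $\ele^*(R)$\\
\hline
$\mathrm M_{12}$ & $12$ & $R\ne S$ & $144$\\
$\mathrm{O'N}$ & $122\,760$ & $R\ne S$ & $2\,624\,832$\\
${}^2\!F_4(2)'$ & $1\,600$ & $R\ne S$ & $1\,755$\\
$\Alt(6)$ & $6$ & $R\not\le\Sym(6)$ & $10$\\
$\PSL_2(q)$, $q\in\{7,11\}$ & $q$ & $R\ne S$ & $q+1$\\
$\PSU_3(5)$ & $50$ & $3\mid |R:S|$ & $126$\\
\hline
$\PSL_3(4)$ & $21$ & (G), $3\nmid|R:S|$ & $56$\\
 & & (G), $3\mid|R:S|$ & $105$\\
$\PSL_3(q)$, $q\notin\{2,4\}$ & $[3]$ & (G) & $[2][3]$\\
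$\PSL_4(3)$ & $40$ & $R=S.2_2$ & $117$\\
 & & (G), $R\ne S.2_2$ & $130$\\
$\PSL_4(q)$, $q\ge4$ & $[4]$ & (G) & $(q^2+1)[3]$\\
$\PSL_6(q)$ & $[6]$ & (G) & $(q^2+1)(q^3+1)[5]$\\
$\PSL_n(q)$, $n=5$ or $n\ge7$ & $[n]$ & (G) & $[n-1][n]$\\
\hline
$\Orth_8^+(2)$ & $120$ & (T) & $1\,575$\\
$\Orth_8^+(3)$ & $1\,080$ & (I), $3\nmid|R:S|$ & $1\,120$\\
 & & $|R:S|\in\{3,6\}$ & $28\,431$\\
 & & $|R:S|\in\{12,24\}$ & $36\,400$\\
$\Orth_8^+(q)$, $q\ge4$ & $(q^3+1)[4]$ & (T) & $(q^2+1)^2[6]$\\
$\Orth_{2m}^+(3)$, $m\ge5$ & $3^{m-1}[m]$ & (I) & $(3^{m-1}+1)[m]$\\
\hline
$\PSp_4(2^f)$, $f\ge2$ & $[4]$ & (G) & $(q+1)[4]$\\
$G_2(3)$ & $351$ & (G) & $1\,456$\\
$G_2(3^f)$, $f\ge2$ & $[6]$ & (G) & $(q+1)[6]$\\
$F_4(2^f)$ & $(q^4+1)[12]$ & (G) & $(q^4+1)[6][12]$\\
$E_6(q)$ & $(q^8+q^4+1)[9]$ & (G) & $(q^4+1)[9][12]/[3]$\\
\hline
\end{tabular}
\caption{The almost simple groups $R$ with $\ele^*(R)>\ele(S)$}
\label{tab}
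\end{table}

\begin{theorema}\label{thA}
Let $S$ be a simple group and $S\le R\le A=\Aut(S)$.
\begin{enumerate}
\item If the pair $(S,R)$ appears in Table~\ref{tab}, then $\ele^*(R)$ has the value given there. Otherwise $\ele^*(R)=\ele(S)$.
\item $R$ has a core-free maximal subgroup of index $\ele(S)$ or of index $\ele^*(A)$. Hence, for $S\in\mathfrak X\cup\mathfrak Y$, the smallest $v_S$ such that every $R$ has a core-free maximal subgroup of index $\ele(S)$ or $v_S$ is $\ele^*(A)$.
\item If $R\not\cong\Aut(\mathrm M_{12})$, then $\ele^*(R)\le\binom{\ele(S)}2$. Equality holds if and only if $R\cong\Aut(\PSL_n(2))$ with $n=5$ or $n\ge7$.
\item If $S$ is none of $\mathrm M_{12}$, $\Orth_8^+(2)$, $\Orth_8^+(3)$ and $\PSL_n(q)$ with $n\ge3$, then $\ele^*(R)<\ele(S)^{3/2}$. The exponent $3/2$ cannot be lowered.
\end{enumerate}
\end{theorema}

Our second theorem removes the alternative between two indices in Theorem~\ref{thA}~(2). Its statement for the linear groups of odd dimension needs one more piece of notation.

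\begin{notation}\label{notmu}
For odd $n\ge3$, let $\mu(n,q)$ be the largest order of the following subgroups of $\PGL_n(q)$, where $Z$ is the group of scalar matrices:
\begin{itemize}
\item[(a)] $(\GL_{n/r}(q^r).r)/Z$, where $r$ is a prime divisor of $n$;
\item[(b)] $(\GL_{n/t}(q)\wr\Sym(t))/Z$, where $t>1$ divides $n$, and $q\ge5$ if $t=n$;
\item[(c)] $\PGL_n(q_0)$, where $q=q_0^r$ with $r$ prime and $\gcd\bigl(n,(q-1)/(q_0-1)\bigr)=1$;
\item[(d)] $\PGU_n(q_0)$, where $q=q_0^2$ and $\gcd(n,q_0-1)=1$;
\item[(e)] $\SO_n(q)$, where $q$ is odd and $\gcd(n,q-1)=1$.
\end{itemize}
\end{notation}

\begin{theorema}\label{thB}
For every simple group $S$, the number $\com(S)$ exists and equals the smallest index of an ordinary maximal subgroup of $S$. Its value is as follows.
\begin{enumerate}
\item With $\varepsilon=(-1)^f$, we have
\begin{align*}
\com(\PSp_4(q))&=q^2(q+1)(q^2+\varepsilon)&&(q=2^f\ge4),\\
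\com(G_2(q))&=q^3(q+1)(q^3+\varepsilon)&&(q=3^f),\\
\com(F_4(q))&=q^{12}(q+1)(q^3+\varepsilon)(q^4+1)(q^6+\varepsilon)&&(q=2^f).
\end{align*}
\item If $n\ge8$ is even, then $\com(\PSL_n(q))=\binom n{n/2}_q$.
\item If $n\ge3$ is odd and $(n,q)\ne(3,2)$, then $\com(\PSL_n(q))=|{\PGL_n(q)}|/\mu(n,q)$.
\item For all other simple groups, $\com(S)=\ele^*(\Aut(S))$.
\end{enumerate}
In particular, $\com(S)>\ele(S)^2$ if and only if $S$ is one of the linear groups in $\mathfrak X$.
\end{theorema}

\begin{remark}
In \cite{BEJ}, the class $\mathfrak X$ is described as that of the simple groups with no ordinary maximal subgroup of index at most $\ele(S)^2$. Theorem~\ref{thB} shows that this description becomes correct once the groups $\PSp_4(2^f)$ are moved to $\mathfrak Y$.
\end{remark}

The order of $\Out S$ is at most $3\log\ele(S)$ (\cite[Lemma~7.7]{GMP}, \cite[Theorem~A]{BEJ}). It turns out that a bound of the same shape holds for the number of its subgroups.

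\begin{theorema}\label{thC}
Let $S$ be a simple group and $L=\log\ele(S)$.
\begin{enumerate}
\item We have $\sub(S)\le\kappa L$, where $\kappa=98/\log 598\,600=5.106\ldots$ Equality holds for $S\cong\Orth_8^+(9)$, and $\sub(S)\le5L$ for every other $S$.
\item As $L\to\infty$,
\[\sub(S)\le L\,(\log L)^{-1+(1+o(1))/\log\log\log L},\]
with equality along an infinite sequence of simple groups. In particular, $\sub(S)=o(\log\ele(S))$.
\end{enumerate}
\end{theorema}

We use the notation of \cite{Atlas} for individual groups and their extensions, and that of \cite{KL} for the Aschbacher classes $\C_1,\dots,\C_8$ and $\mathcal S$.

\section{Proofs}

The proofs rest on the classification of the finite simple groups and on published lists of maximal subgroups. The values of $\ele(S)$ for the groups of Lie type are collected in \cite[Table~4]{GMPS}. We number Dynkin diagrams as Bourbaki does, and $P_J$ is the parabolic subgroup of $S$ obtained by deleting the set $J$ of nodes. The first two lemmas are standard; compare \cite[Lemma~2.1]{BEJ}.

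\begin{lemma}\label{lem-frattini}
If $M$ is a core-free maximal subgroup of $R$ and $H=M\cap S$, then $R=MS$, $|R:M|=|S:H|$, and the $S$-class of $H$ is $R$-invariant. Conversely, if $H$ is a maximal subgroup of $S$ whose $S$-class is $R$-invariant, then $\mathrm N_R(H)$ is a core-free maximal subgroup of $R$ of index $|S:H|$.
\end{lemma}

\begin{proof}
The first assertion holds because $S\not\le M$. For the second, put $N=\mathrm N_R(H)$. Then $N\cap S=H$, and $R=NS$ by the Frattini argument. If $N\le Y<R$, then $S\not\le Y$. Hence $Y\cap S=H$ and $Y=N(Y\cap S)=N$.
\end{proof}

Thus $\ele^*(R)\ge\ele(S)$, with equality if and only if $R$ fixes a class of subgroups of $S$ of index $\ele(S)$. Moreover, the index of an ordinary maximal subgroup is a common index.

\begin{lemma}\label{lem-par}
Let $S$ be an untwisted group of Lie type over $\F_q$ and let $J$ be a non-empty set of nodes.
\begin{enumerate}
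\item If $J$ is an $R$-orbit, then $\mathrm N_R(P_J)$ is a core-free maximal subgroup of $R$ of index $|S:P_J|$.
\item $|S:P_J|\equiv1+|J|q\pmod{q^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $N=\mathrm N_R(P_J)$ satisfies $NS=R$ and $N\cap S=P_J$. If $N\le Y<R$, then $Y\cap S=P_I$ with $\emptyset\ne I\subseteq J$. As $N$ normalises $P_I$, the set $I$ is $R$-invariant. Hence $I=J$ and $Y=N$.

By the Bruhat decomposition, $|S:P_J|=\sum_wq^{\ell(w)}$, where $w$ runs over the shortest coset representatives of the corresponding parabolic subgroup of the Weyl group. One of them has length $0$ and exactly $|J|$ have length $1$. This gives (2).
\end{proof}

In the next two lemmas $S=\PSL_n(q)$ with $n\ge3$ and $(n,q)\notin\{(3,2),(4,2)\}$, and $d=\gcd(n,q-1)$. By Aschbacher's theorem, a core-free maximal subgroup $M$ of $R$ belongs to one of $\C_1,\dots,\C_8,\mathcal S$. The structure of the members of the classes $\C_i$ is given in \cite[Chapter~4]{KL}.

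Let $M\in\C_1$. If (G) fails, then $M\cap S$ is some $P_k$. If (G) holds, then $M\cap S$ is $P_{n/2}$, or $P_{k,n-k}$, or the stabiliser $Q_k$ of two complementary subspaces of dimensions $k$ and $n-k$, where $1\le k<n/2$. The indices are
\begin{equation}\label{eq-C1}
|S:P_k|=\binom nk_q,\qquad |S:P_{k,n-k}|=\binom nk_q\binom{n-k}k_q,\qquad |S:Q_k|=q^{k(n-k)}\binom nk_q.
\end{equation}

Let $M\in\mathcal S$. Then $M$ is almost simple, and a covering group of its socle acts absolutely irreducibly on $V=\F_q^n$. This action is not realisable over a proper subfield and preserves no non-degenerate classical form. By Liebeck's theorem \cite{Liebeck},
\begin{equation}\label{eq-Liebeck}
|M|<q^{3n}.
\end{equation}
Indeed, the only exceptions in that theorem are the alternating and symmetric groups on their fully deleted permutation modules, and these modules are self-dual.

\begin{lemma}\label{lem-irr}
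If $n\ge5$ and $M\notin\C_1$, then $|R:M|>q^{n(n-1)/2-2}$. If moreover $n=5$, then $|R:M|>q^{10}$.
\end{lemma}

\begin{proof}
Let $H=M\cap S$. Since $|S|>q^{n^2-2}$, it is enough to see that $|H|<q^{n(n+1)/2}$, and that $|H|<q^{13}$ if $n=5$. For $n=5$ this is read from \cite[Tables~8.18 and~8.19]{BHR}.

Let $n\ge6$. In $\C_2$ and $\C_3$ we have $|H|<t!\,q^{n^2/t}\le q^{t(t-1)/2+n^2/t}$ for some $t$ with $2\le t\le n$. The exponent is convex in $t$ and is at most $n(n+1)/2$ at both ends. In $\C_4$, $\C_5$ and $\C_7$ we have $|H|<q^{n^2/2}$. In $\C_6$ we have $n=r^k$ for a prime $r<q$, and $|H|\le r^{2k}|{\Symp_{2k}(r)}|<q^{2k^2+3k}\le q^{n(n+1)/2}$. In $\C_8$ the group $H$ is a projective symplectic, orthogonal or unitary group, of order less than $q^{n(n+1)/2}$. For $\mathcal S$ we use \eqref{eq-Liebeck}.
\end{proof}

The following lemma is the main step towards Theorem~\ref{thB}. Since $\mu(n,q)$ can be as small as $n(2^n-1)$, the bound \eqref{eq-Liebeck} is not enough here.

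\begin{lemma}\label{lem-odd}
Let $n$ be odd, $G=\PGL_n(q)$ and $\mu=\mu(n,q)$.
\begin{enumerate}
\item $S$ has an ordinary maximal subgroup of index $|G|/\mu$.
\item Let $G\le R\le A$ and let $M\notin\C_1$ be a core-free maximal subgroup of $R$. Then $|R:M|\ge|G|/\mu$, unless $R=\PSL_{11}(2)$ and $M\cong\mathrm M_{24}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroups $K$ of $G$ of any one of the types (a)--(e), taken for the moment without the conditions on greatest common divisors, form a single $G$-class, which is $A$-invariant \cite[Chapters~3 and~4]{KL}. The determinant identifies $G/S$ with $\F_q^\times/(\F_q^\times)^n$. It shows that $KS=G$ always holds in (a) and (b), and that in (c), (d) and (e) it holds exactly when the stated greatest common divisor is $1$.

So, for $K$ as in Notation~\ref{notmu}, the $S$-class of $K\cap S$ is $A$-invariant and $|S:K\cap S|=|G:K|$. By \cite[Main Theorem and Table~3.5.A]{KL} for $n\ge13$, and by \cite[Chapter~8]{BHR} for $n\le11$, the subgroup $K\cap S$ is maximal in $S$ except in case (a) with $(n,q)=(3,4)$. In that case $|K|=63<|{\PGU_3(2)}|\le\mu$. This proves (1).

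For (2), put $K=M\cap G$. Then $KS=G$ and $|R:M|=|G:K|$, so we must show that $|K|\le\mu$. If $r$ is the least prime divisor of $n$, type (a) gives
\begin{equation}\label{eq-mu}
\mu>q^{n^2/r-1}.
\end{equation}

\smalltitle{Geometric subgroups}
Suppose that $M\in\C_2\cup\C_3\cup\C_5\cup\C_8$. By the above, $K$ appears in Notation~\ref{notmu}, unless it has type $\GL_1(q)\wr\Sym(n)$ with $q\le4$. For $q=2$ this type lies in a member of $\C_1$ and does not arise. For $q=3$ and $q=4$ it lies in $\SO_n(3)$ and $\PGU_n(2)$ respectively, and both groups are in the list.

In $\C_4$ we have $n=ab$ with $3\le a<b$ and $|K|<q^{a^2+b^2-2}$, while $n^2/r\ge ab^2$. In $\C_7$ we have $n=a^t$ with $a\ge3$, $t\ge2$ and $|K|<t!\,q^{t(a^2-1)}$, while $n^2/r\ge a^{2t-1}$. In both cases \eqref{eq-mu} suffices.

In $\C_6$ we have $n=r^k$, $r\mid q-1$ and $K=r^{2k}.\Symp_{2k}(r)$. If $n>3$, then $K$ is perfect, so $K\le S<G$, contrary to $KS=G$. If $n=3$, then $|K|=216$. Now either $q=4$ and $216=|{\PGU_3(2)}|\le\mu$, or $q\ge7$ and $216\le6(q-1)^2\le\mu$.

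\smalltitle{The class $\mathcal S$: reduction to prime dimension $n\ge13$}
From now on $M\in\mathcal S$, with socle $T$. For $n\le11$ we use the tables in \cite[Chapter~8]{BHR}. For $n=9$ they give $|K|<q^{26}<\mu$. For $n\in\{3,5,7,11\}$ they give $K=T\le S$, so that $d=1$, and they leave the following possibilities.
\begin{itemize}
\item $q$ is odd and $T$ is $\PSL_2(7)$ ($n=3$, $q\ge11$), one of $\PSL_2(11)$, $\mathrm M_{11}$, $\PSU_4(2)$ ($n=5$), $\PSU_3(3)$ ($n=7$), or one of $\PSL_2(23)$, $\PSU_5(2)$ ($n=11$). Here $|T|<|{\SO_n(q)}|\le\mu$.
\item $(n,q)=(11,2)$ and $T=\PSL_2(23)$. Here $|T|=6\,072<11\cdot2\,047=\mu$.
\item $(n,q)=(11,2)$ and $T=\mathrm M_{24}$. As $\Out T=1$, we have $M=T$ and $R=S$. This is the stated exception.
\end{itemize}

Let $n\ge13$. By \eqref{eq-Liebeck} we may assume that $\mu<q^{3n}$. If $n$ were composite, then $n/r\ge5$, against \eqref{eq-mu}. So $n$ is prime. If $q=q_0^2$, then $n$ is coprime to $q_0+1$ or to $q_0-1$, and (c) or (d) gives $\mu>q_0^{n^2-2}>q^{3n}$. If $q\in\{3,5,7\}$, then (e) gives $\mu>q^{3n}$. Hence $q=2$ or $q\ge8$.

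\smalltitle{Socles of Lie type in characteristic $p$}
The Tits group does not occur for $p=2$, as its non-trivial irreducible $2$-modular representations have degrees $26$, $246$ and $2\,048$ \cite{ModAtlas}. We regard $\Symp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$.

Let $T$ be of Lie type over $\F_{p^e}$, with simply connected algebraic group $X$. As $n$ is prime, Steinberg's theorems show that $V$ comes, up to a Frobenius twist, from an irreducible $X$-module with restricted highest weight. This module is not self-dual, so $X$ has type $A_\ell$, $D_\ell$ with $\ell$ odd, or $E_6$. No non-trivial field, graph or graph-field automorphism of $T$ fixes its isomorphism type. Therefore $p^e\le q$, and $K$ consists of inner-diagonal automorphisms of $T$ (see \cite[Section~5.4]{KL}). Consequently $|K|<q^{\dim X}$.

If $\dim X<n$, then $|K|<\mu$ by \eqref{eq-mu}. By \cite{Lubeck}, the restricted irreducible modules of dimension at most $\dim X$ that are not self-dual are, up to duality, the following: the natural module for $A_\ell$ and its exterior and symmetric squares; the exterior cubes for $A_6$ and $A_7$; the half-spin modules for $D_5$ and $D_7$; and the $27$-dimensional module for $E_6$. The natural module is excluded by the definition of $\mathcal S$, and none of the others has prime dimension $n\ge13$.

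\smalltitle{Other socles, $q=2$}
Here $K\le\GL_n(2)$. The modules on which such a group has no regular orbit are classified in \cite[Theorem~1.1]{FOS} for $T$ alternating, in \cite[Theorem~1.1]{FMOW} for $T$ sporadic, and in \cite[Corollary~1.2]{Lee} for $T$ of Lie type in odd characteristic, including $\PSL_2(9)$. Over $\F_2$, the only odd dimensions in these classifications are $3$, $11$ and $15$; the fully deleted permutation modules have even dimension. Hence $K$ has a regular orbit on $V$, and $|K|\le2^n-1<\mu$.

\smalltitle{Other socles, $q\ge8$}
Type (b) gives $\mu\ge n!\,7^{n-1}>10^{19}$. If $T=\Alt(m)$, then $m\le n+2$ by \cite[Proposition~5.3.7]{KL}, and $|K|\le(n+2)!<\mu$. If $T$ is sporadic or the Tits group, then $|{\Aut(T)}|<10^{19}$ unless $T$ is $\mathrm J_4$, $\mathrm{Fi}_{24}'$, the Baby Monster or the Monster. For these four groups $n>100$ by \cite[Proposition~5.3.8]{KL}, and $|K|<10^{54}<n!$.

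Finally, let $T$ be of Lie type in a characteristic other than $p$, and put $N=2n+1\ge27$. The Landazuri--Seitz bounds \cite[Table~5.3.A]{KL} give $|T|<N^{10}$ if $T$ is exceptional. If $T$ is classical of untwisted rank $\ell$ over $\F_u$, they give $u^\ell\le N$, whence $|T|<u^{\ell(2\ell+1)}\le N^{2\ell+1}$ with $\ell\le\log N$. In both cases $|T|<N^{2\log N+1}$. Moreover $|{\Out T}|\le3\log\ele(T)\le 3\log|T|<N^2$. Thus
\[|K|<N^{2\log N+3}<n!\,7^{n-1}\le\mu.\]
To check the middle inequality, note that its left side is less than $10^{18}$ for $n=13$, and is multiplied by less than $8$ when $n$ increases by $1$.
\end{proof}

\begin{remark}
The orders of the subgroups in the class $\mathcal S$ are also the subject of recent work of Burness and Wang \cite{BW}. The proof above does not depend on it, and we claim no novelty for the order estimates as such.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thA}]
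We begin with (1). If $S$ is not in Table~\ref{tab}, then $S\notin\mathfrak X\cup\mathfrak Y$, and $\ele^*(R)=\ele(S)$ by \cite[Theorem~A]{BEJ}. We go through the other groups. Throughout, $M$ is a core-free maximal subgroup of $R$ and $H=M\cap S$.

For the socles whose rows involve (G), the subgroups of index $\ele(S)$ are parabolic, except in $G_2(3)$, where (G) means $R\ne S$. So $\ele^*(R)=\ele(S)$ if (G) fails, and for these socles we assume that (G) holds.

\smalltitle{Sporadic and small groups}
The information here comes from \cite{Atlas}. Each of $\mathrm M_{12}$, $\mathrm{O'N}$, ${}^2\!F_4(2)'$, $\Alt(6)$, $\PSL_2(7)$ and $\PSL_2(11)$ has two classes of subgroups of index $\ele(S)$, and $R$ interchanges them precisely under the condition in the table. The largest order of $H$ is then attained by the ordinary maximal subgroups
\[\PSL_2(11),\quad \mathrm J_1,\quad 2.[2^8].5.4,\quad 3^2{:}4,\quad 7{:}3,\quad 11{:}5,\]
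respectively, whose indices are $144$, $2\,624\,832$, $1\,755$, $10$, $8$ and $12$.

For $S=\PSU_3(5)$, the group $\Out S\cong\Sym(3)$ permutes the three classes of subgroups of index $50$ naturally. So $R$ fixes none of them exactly when $3$ divides $|R:S|$. The next smallest index of a subgroup is $126$, and it is attained by the Borel subgroup, which is ordinary.

\smalltitle{Linear groups}
By Lemma~\ref{lem-par}, both $P_{1,n-1}$, of index $[n-1][n]$, and $P_{n/2}$, when $n$ is even, give maximal subgroups of $R$. We compare them with the rest of $\C_1$ by means of \eqref{eq-C1}. We have $|S:Q_1|=q^{n-1}[n]>[n-1][n]$. If $2\le k<n/2$, then $\binom nk_q\ge\binom n2_q=[n-1][n]/[2]$, and both $\binom{n-k}k_q$ and $q^{k(n-k)}$ exceed $[2]$. So $P_{k,n-k}$ and $Q_k$ also have index greater than $[n-1][n]$. Next,
\[\binom42_q=(q^2+1)[3]<[3][4],\qquad \binom63_q=(q^2+1)(q^3+1)[5]<[5][6].\]
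On the other hand, $[n-1][n]<4q^{2n-3}\le q^{2n-1}$, and $\binom n{n/2}_q>q^{n^2/4}\ge q^{2n}$ for even $n\ge8$. Thus the smallest index in $\C_1$ is that of $P_{n/2}$ if $n\in\{4,6\}$, and that of $P_{1,n-1}$ otherwise.

Now let $M\notin\C_1$. If $n\ge5$, then $|R:M|>q^{2n-1}$ by Lemma~\ref{lem-irr}, and we are done.

Let $n=4$ and $q\ge4$. By \cite[Tables~8.8 and~8.9]{BHR}, either $|H|<q^8<|P_2|$, or $H$ has type $\Symp_4(q)$ and index $q^2(q^3-1)/\gcd(2,q-1)>(q^2+1)[3]$. In $\PSL_4(3)$, the proper subgroups of index less than $|S:P_2|=130$ are the conjugates of $P_1$ and $P_3$ and two classes of subgroups $\PSp_4(3){:}2$ of index $117$. The stabiliser in $A$ of each of the last two classes is $S.2_2$, which satisfies (G) \cite{Atlas}.

Let $n=3$, so that $|P_{1,2}|=q^3(q-1)^2/d$. If $q\ge5$, then $|H|<q^4<|P_{1,2}|$ by \cite[Tables~8.3 and~8.4]{BHR}. If $q=3$, then $|H|\le39<108=|P_{1,2}|$. If $q=4$, the only possibility of index less than $105$ is $H\cong\Alt(6)$, of index $56$. There are three classes of these maximal subgroups, permuted transitively by the group $\Out S$ of order $12$ \cite{Atlas}. So $R$ fixes one of them if and only if $R/S$ is a $2$-group.

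\smalltitle{Orthogonal groups}
Let $S=\Orth_8^+(q)$. If $q\ne3$, there are three classes of subgroups of index $\ele(S)$, and they are permuted like the end nodes of the diagram. So $\ele^*(R)=\ele(S)$ unless (T) holds.

Suppose that (T) holds, with $q$ arbitrary. By Kleidman's classification \cite{K8}, either $H$ is $P_2$ or $P_{1,3,4}$, or $|H|<q^{15}$, or $q=3$ and $H$ is a maximal subgroup $\Orth_8^+(2)$ of index $28\,431$. The subgroup $P_2$ is ordinary and has index $(q^2+1)^2[6]$. Its order is $q^{12}(q-1)(q^2-1)^3/\gcd(2,q-1)^2$, which exceeds both $q^{15}$ and $|P_{1,3,4}|$. This settles the case $q\ne3$.

If $q=3$, then $\Out S\cong\Sym(4)$, and (T) means that $3$ divides $|R:S|$. The four classes of subgroups $\Orth_8^+(2)$ are permuted naturally by $\Out S$. So $R$ fixes one of them if $|R:S|\in\{3,6\}$, and none if $|R:S|\in\{12,24\}$. Suppose instead that $R/S$ is a $2$-group. Then $R$ fixes a class of maximal parabolic subgroups of index $1\,120$. The proper subgroups of smaller index form six classes of index $1\,080$, which $A$ permutes transitively, the projective isometry group being the stabiliser of one of them \cite{Atlas,K8}. Hence $\ele^*(R)$ is $1\,120$ if (I) holds and $1\,080$ otherwise.

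Now let $S=\Orth_{2m}^+(3)$ with $m\ge5$. The stabilisers of non-singular points form two classes of index $\ele(S)$, and $R$ interchanges them if and only if (I) holds. The subgroup $P_1$ is ordinary and has index $(3^{m-1}+1)[m]$. It remains to show that there is no other proper subgroup $U$ of $S$ with $|S:U|<|S:P_1|$.

Since $|S:P_1|<2\ele(S)$, such a subgroup $U$ is maximal. Since $|S:P_1|<3^{2m-1}$ and $|S|>3^{m(2m-1)}/8$, we have $|U|>3^{2m^2-3m-1}$. For $2\le k\le m$, the stabiliser of a totally singular $k$-space has index greater than $3^{k(4m-3k-1)/2}\ge3^{2m-1}$, and that of a non-degenerate $k$-space has order at most
\[3^{2+\binom k2+\binom{2m-k}2}\le3^{2m^2-5m+6}.\]
The other geometric subgroups have order less than $3^{m^2+2}$ by \cite[Chapter~4]{KL}. The members of $\mathcal S$ have order at most $\max\{3^{6m},(2m+2)!\}$ by \cite{Liebeck}. For $m\ge5$ all these orders are smaller than $3^{2m^2-3m-1}$, so $U$ does not exist.

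\smalltitle{Groups of types $\PSp_4(2^f)$, $G_2(3^f)$ and $F_4(2^f)$}
If $f$ is even, let $S_0$ be the subfield subgroup over $\F_{q^{1/2}}$. If $f$ is odd, let $S_0$ be ${}^2\!B_2(q)$, ${}^2G_2(q)$ or ${}^2\!F_4(q)$, respectively. The maximal subgroups of $R$ are listed in \cite[Table~8.14]{BHR}, \cite[Theorem~B]{KG2} and \cite{Craven}. These lists show the following.
\begin{quote}
$(\ast)$ The subgroup $S_0$ is an ordinary maximal subgroup of $S$. If (G) holds, then either $|H|\le|S_0|$, or $H=P_J$ for an $R$-orbit $J$ of size $2$.
\end{quote}
With $\varepsilon=(-1)^f$, the orders of $S_0$ are respectively
\[q^2(q-1)(q^2-\varepsilon),\qquad q^3(q-1)(q^3-\varepsilon),\qquad q^{12}(q-1)(q^3-\varepsilon)(q^4-1)(q^6-\varepsilon).\]
In the first two families $P_J$ is a Borel subgroup, of order $q^4(q-1)^2$ or $q^6(q-1)^2$. In the third, $P_J$ is $P_{1,4}$ or $P_{2,3}$, and
\[|P_{1,4}|=q^{24}(q-1)^2(q^2-1)(q^4-1)>q^{24}(q-1)^2(q^2-1)^2=|P_{2,3}|.\]
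In each family the largest $P_J$ is larger than $S_0$. By Lemma~\ref{lem-par}, its index is $\ele^*(R)$.

\smalltitle{Groups of type $E_6(q)$}
By \cite{Craven}, either $H$ is one of $P_2$, $P_4$, $P_{1,6}$, $P_{3,5}$, or $|H|\le|F_4(q)|<q^{52}$. The last three parabolic subgroups have orders less than $q^{49}$, $q^{54}$ and $q^{47}$, while
\[|P_2|=\frac{q^{36}(q-1)}{\gcd(3,q-1)}\prod_{i=2}^6(q^i-1)>q^{55}.\]
As $P_2$ is ordinary, $\ele^*(R)=|S:P_2|$. This completes the proof of (1).

\smalltitle{The remaining assertions}
By (1), $\ele^*(R)\in\{\ele(S),\ele^*(A)\}$ unless $S$ is $\PSL_3(4)$, $\PSL_4(3)$ or $\Orth_8^+(3)$. For these groups $\ele^*(A)$ is the index of $P_{1,2}$, $P_2$ and $P_2$, respectively. By Lemma~\ref{lem-par}, this index occurs in every $R$ listed in the table. This proves the first claim of (2), and the second follows by taking $R=A$.

For (4), the numerical rows are checked directly. In the families $\PSp_4(2^f)$, $G_2(3^f)$, $F_4(2^f)$, $E_6(q)$ and $\Orth^+_{2m}(3)$, the ratio $\ele^*(R)/\ele(S)$ in the table is $q+1$, $q+1$, $[6]$, $[8]/[3]$ and $1+3^{1-m}$, respectively. In each case its square is less than $\ele(S)$. For $\Orth_8^+(q)$ with $q\ge4$ and (T),
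\[\frac{\ele^*(R)^2}{\ele(S)^3}=\frac{(q^2+1)[3]^2}{(q+1)^3(q^3+1)}=1-\frac{q^5-q^4-2q^3-q^2+q}{(q+1)^3(q^3+1)}.\]
This is less than $1$ and tends to $1$ as $q\to\infty$, which proves (4).

For (3), note that $x<\binom x2$ for $x\ge5$ and $x^{3/2}<\binom x2$ for $x\ge6$. The inequality in (3) is also strict for $\Orth_8^+(2)$ and $\Orth_8^+(3)$. By (4), only the rows with $S=\PSL_n(q)$ and $n\ge3$ remain. There
\[\ele^*(R)\le[n-1][n]=\frac{\ele(S)(\ele(S)-1)}q\le\binom{\ele(S)}2,\]
and the table shows that both inequalities are equalities exactly when $q=2$ and either $n=5$ or $n\ge7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
In each case it suffices to show that the stated number is the index of an ordinary maximal subgroup, and that no smaller number $v$ is a common index.

For the groups in (4), the proof of Theorem~\ref{thA} exhibits an ordinary maximal subgroup of index $\ele^*(A)$. Every common index is at least $\ele^*(A)$ by definition.

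In (1), the stated number is $|S:S_0|$. Suppose that $v<|S:S_0|$ is a common index. By $(\ast)$ applied to $A$, and by Lemma~\ref{lem-par}, we have $v\equiv1+2q\pmod{q^2}$. In particular $p\nmid v$. A maximal subgroup of $S$ of index prime to $p$ is a maximal parabolic subgroup, by Tits' lemma \cite[Theorem~2.6.7]{GLS}. Hence $v\equiv1+q\pmod{q^2}$, a contradiction.

For (2) and (3), suppose that $v$ is a common index smaller than the stated number. Choose core-free maximal subgroups $M_1$ of $A$ and $M_2$ of $\PGL_n(q)$, both of index $v$.

In (2), the stated number is the index of the ordinary subgroup $P_{n/2}$. Since $n\ge8$,
\[v<\binom n{n/2}_q<4q^{n^2/4}\le q^{n(n-1)/2-2}.\]
So $M_1,M_2\in\C_1$ by Lemma~\ref{lem-irr}.

In (3), the ordinary subgroup is provided by Lemma~\ref{lem-odd}. The same lemma gives $M_1\in\C_1$, and either $M_2\in\C_1$ or $S=\PSL_{11}(2)$ and $M_2\cong\mathrm M_{24}$. The latter would give $|M_1\cap S|=|\mathrm M_{24}|$. This is impossible, because $2$ has order $11$ modulo $23$, and so $23$ does not divide the order of a reducible subgroup of $\GL_{11}(2)$.

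In both cases, therefore, $M_2\cap S$ is a maximal parabolic subgroup, and $M_1\cap S$ is some $P_{k,n-k}$ or $Q_k$. By Lemma~\ref{lem-par} and \eqref{eq-C1}, the first fact gives $v\equiv1+q\pmod{q^2}$, and the second gives $v\equiv1+2q$ or $v\equiv0\pmod{q^2}$. This contradiction proves (2) and (3).

It remains to compare $\com(S)$ with $\ele(S)^2$. We have $\com(S)\le\ele(S)^2$ in (1) by inspection, and in (4) by Theorem~\ref{thA}. Let $S=\PSL_n(q)$ be as in (2) or (3), so that $\ele(S)^2<q^{2n}$. If $n\ge8$ is even, then $\com(S)>q^{n^2/4}\ge q^{2n}$. If $n\ge5$ is odd, then $\com(S)>q^{2n}$ by Lemma~\ref{lem-irr}.

Let $n=3$. If $q=3$, then $\com(S)=144<13^2$. If $q=q_0^2$, then (c) or (d) of Notation~\ref{notmu} applies to $q_0$, and
\[\com(S)\le q_0^3(q_0^2+1)(q_0^3+1)<(q_0^4+q_0^2+1)^2=\ele(S)^2.\]
If $q\ge5$ is not a square, then $\mu(3,q)<q^3$, and $\com(S)>(q^2-1)(q^3-1)>[3]^2$.
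\end{proof}

\begin{remark}
If $n\ge5$ is prime and $S=\PSL_n(2)$, then $\com(S)=|S|/\bigl(n(2^n-1)\bigr)$, so $\log\com(S)/\log\ele(S)$ is asymptotic to $n$. Thus no power of $\ele(S)$ bounds the smallest common index. For subgroups of geometric type this example was pointed out in \cite{BEJ}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thC}]
Let $\tau(x)$ and $\sigma(x)$ be the number and the sum of the divisors of $x$, with $\tau(x)=0$ if $x$ is not an integer. For the alternating and sporadic groups and the Tits group we have $\sub(S)\le5$, and there is nothing to prove. So let $S$ be of Lie type. We take the structure of $\Out S$ from \cite[Theorem~2.5.12]{GLS}.

\smalltitle{The groups $\Orth_{2m}^+(q)$ with $m\ge4$ even and $q$ odd}
Here $\Out S$ is $\Sym(4)\times C_f$ if $m=4$, and is its subgroup $D_8\times C_f$ if $m\ge6$. The subgroups of $\Sym(4)\times C_f$ correspond bijectively to the triples formed by a subgroup $Y\le\Sym(4)$, a subgroup $W\le C_f$ and a homomorphism $Y\to C_f/W$. The total number of epimorphisms from subgroups of $\Sym(4)$ onto $C_k$ is $30$, $38$, $10$, $6$ for $k=1,2,3,4$, and is $0$ for $k>4$. Hence $\Sym(4)\times C_f$ has exactly
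\begin{equation}\label{eq-S4}
30\tau(f)+38\tau(f/2)+10\tau(f/3)+6\tau(f/4)
\end{equation}
subgroups. This is $30$, $98$, $70$, $172$ for $f=1,2,3,4$. For $f\ge5$ it is less than $44f$, because $\tau(f)\le2f/3$ and $\tau(f/k)\le f/k$.

If $m\ge6$, then $\ele(S)>q^{10}$ and $\sub(S)\le49f<5L$. Let $m=4$. Then $\ele(S)>q^6$, so $5L>30f\log p>47f$, and $\sub(S)<5L$ if $f\ne2$. If $f=2$ and $p\ge5$, then $5L>60\log5>98$. For $q=9$ we have $\sub(S)=98$ and $\ele(S)=598\,600$, that is, $\sub(S)=\kappa L$.

\smalltitle{A count of subgroups}
Consider a group $C_d\rtimes E$, where either $E$ is cyclic of order $f$, $2f$ or $3f$, or $E=C_f\times\langle\gamma\rangle$ with $\gamma$ an involution that inverts $C_d$. A subgroup is determined by its intersection with $C_d$, say of index $e$, its image $F$ in $E$, and a cocycle $z\in Z^1(F,C_e)$.

The group $E$ has at most $2\tau(f)$ cyclic subgroups $F$, and each of them has at most $e$ cocycles. It has at most $\tau(f/2)$ non-cyclic subgroups, all of the form $\langle\psi\rangle\times\langle\gamma\rangle$. For these, $z(\psi\gamma)=z(\gamma\psi)$ gives $2z(\psi)=(1-\psi)z(\gamma)$, so there are at most $e\gcd(2,e)$ cocycles. Hence the number of subgroups of $C_d\rtimes E$ is at most
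\begin{equation}\label{eq-count}
\sigma(d)\,t,\qquad\text{where }t=2\tau(f)+\gcd(2,d)\,\tau(f/2).
\end{equation}
We have $t\le3f$, and $t\le5f/2$ if $d$ is odd. The elementary inequality $\tau(x)\le\sqrt{3x}$ also gives $t^2\le35f$.

If $S=\Orth_8^+(2^f)$, then $\Out S=C_3\rtimes(C_f\times C_2)$, so $\sub(S)\le10f<5L$.

\smalltitle{The other groups of Lie type}
In all remaining cases $\Out S$ has the form just considered, where $C_d$ is the group of diagonal outer automorphisms and $d$ divides $q-1$ or $q+1$. If $S=\PSL_2(q)$, then $E=C_f$ and $\ele(S)>2^f$, so $\sub(S)\le3\tau(f)<5L$. For the other groups with $d\le2$ we have $\ele(S)>q^2$, so $\sub(S)\le9f<5L$.

Let $d\ge3$. Then $\ele(S)>q^{d-1}$. Writing $\rho=\sigma(d)/(d-1)$, it is enough to prove that
\begin{equation}\label{eq-rho}
\rho\,t\le5\log q.
\end{equation}
Let $k$ be the number of prime divisors of $d$. If $d$ is a power of a prime $r$, then $\rho=r/(r-1)+1/(d-1)$. So $\rho t\le5f$ if $d$ is odd, and $\rho t\le7f<5f\log3$ if $d$ is even, in which case $p\ge3$. Thus we may assume that $k\ge2$.

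Write $d=\prod r^{a_r}$. The least prime divisor $r$ of $d$ satisfies $r^{a_r+1}\le d$. Hence
\[\rho=\frac d{d-1}\prod_{r\mid d}\frac r{r-1}\bigl(1-r^{-a_r-1}\bigr)\le\prod_{r\mid d}\frac r{r-1}\le\Bigl(1-\frac1p\Bigr)B_{k+1},\]
where $B_j$ is the product of $r/(r-1)$ over the first $j$ primes. We have $B_j^2\le5j$: this is checked for $j\le4$, and follows by induction because the $j$th prime exceeds $2j$ for $j\ge5$. Also $(1-1/p)^2/\log p<2/7$ for every prime $p$. So, if $q\ge4^{k+1}$, then
\[(\rho t)^2\le\Bigl(1-\frac1p\Bigr)^2\cdot\frac52\log q\cdot35f=\frac{175}2\cdot\frac{(1-1/p)^2}{\log p}\log^2q<25\log^2q.\]

Suppose that $q<4^{k+1}$. Then $d\le4^{k+1}$. Comparing this with the product of the first $k$ primes other than $p$, we get $k\le5$, and $k\le4$ if $p\in\{5,7\}$, and $k\le3$ if $p\le3$. If $p\le3$ and $k=3$, then $q\in\{81,128,243\}$, and neither $q-1$ nor $q+1$ has three prime divisors. So $k=2$ if $p\le3$. Therefore $\rho$ is at most
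\[15/8,\quad 5/2,\quad 77/20,\quad 33/8,\quad 77/16\]
for $p=2$, $3$, $5$, $7$ and $p\ge11$, respectively. With $t\le5f/2$ for $p=2$ and $t\le3f$ otherwise, \eqref{eq-rho} follows in each case. This proves (1).

\smalltitle{The order of growth}
We use the classical theorems of Gronwall and Wigert \cite[Chapter~XVIII]{HW}. They give $\sigma(x)=O(x\log\log x)$ and $\tau(x)\le x^{(1+o(1))/\log\log x}$, with equality in the latter when $x$ runs over the products of the first primes.

Since $f\le L$, the estimates \eqref{eq-S4} and \eqref{eq-count} give $\sub(S)\le L^{1/2+o(1)}$ unless $d>\sqrt L$. Assume that $d>\sqrt L$, and put $x=\log q$. For large $L$ we have $x\ge\log(d-1)\ge\frac13\log L$, and also $f\le x$ and $d\le2L/x$. For fixed $\eta>0$, \eqref{eq-count} now yields
\[\sub(S)=O\bigl(L\log\log L\cdot x^{-1+(1+\eta)/\log\log x}\bigr).\]
The last factor decreases for large $x$, so we may replace $x$ by $\frac13\log L$. As $\eta$ is arbitrary and $\log\log L=(\log L)^{o(1/\log\log\log L)}$, the upper bound in (2) follows.

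For the lower bound, let $f$ run over the products of the first primes, and take $S=\PSL_n(2^f)$ with $n=2^f-1$. Then $d=n$ is odd, $L\sim nf$ and $\log L\sim f$. As $\gamma$ has no non-trivial fixed point on $C_d$, each of the $\tau(f)$ subgroups of $E$ that contain $\gamma$ has $n$ conjugates under $C_d$. Hence
\[\sub(S)\ge n\tau(f)=L\,(\log L)^{-1+(1+o(1))/\log\log\log L}.\qedhere\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AB} S.~H. Alavi and T.~C. Burness, Large subgroups of simple groups, \emph{J. Algebra} 421 (2015), 187--233.

\bibitem{BEJ} A.~Ballester-Bolinches, R.~Esteban-Romero and P.~Jim\'enez-Seral, Maximal subgroups of small index of finite almost simple groups, arXiv:2203.16976 (2022).

\bibitem{BEJ2} A.~Ballester-Bolinches, R.~Esteban-Romero and P.~Jim\'enez-Seral, Bounds on the number of maximal subgroups of finite groups, arXiv:2203.05597 (2022).

\bibitem{BHR} J.~N. Bray, D.~F. Holt and C.~M. Roney-Dougal, \emph{The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge Univ. Press, 2013.

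\bibitem{BW} T.~C. Burness and L.~Wang, On the orders of irreducible subgroups of finite classical groups, arXiv:2611.15410 (2026).

\bibitem{CHU} J.~J. Cannon, D.~F. Holt and W.~R. Unger, The use of permutation representations in structural computations in large finite matrix groups, \emph{J. Symbolic Comput.} 95 (2019), 26--38.

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of Finite Groups}, Oxford Univ. Press, 1985.

\bibitem{Craven} D.~A. Craven, The maximal subgroups of the exceptional groups $F_4(p^n)$, $E_6(p^n)$ and ${}^2\!E_6(p^n)$ and related almost simple groups, \emph{Invent. Math.} 234 (2023), 637--719; corrected version, arXiv:2103.04869.

\bibitem{FMOW} J.~B. Fawcett, J.~M\"uller, E.~A. O'Brien and R.~A. Wilson, Regular orbits of sporadic simple groups, \emph{J. Algebra} 522 (2019), 61--79.

\bibitem{FOS} J.~B. Fawcett, E.~A. O'Brien and J.~Saxl, Regular orbits of symmetric and alternating groups, \emph{J. Algebra} 458 (2016), 21--52.

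\bibitem{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{GMPS} S.~Guest, J.~Morris, C.~E. Praeger and P.~Spiga, On the maximum orders of elements of finite almost simple groups and primitive permutation groups, \emph{Trans. Amer. Math. Soc.} 367 (2015), 7665--7694.

\bibitem{GMP} R.~M. Guralnick, A.~Mar\'oti and L.~Pyber, Normalizers of primitive permutation groups, \emph{Adv. Math.} 310 (2017), 1017--1063.

\bibitem{HW} G.~H. Hardy and E.~M. Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford Univ. Press, 1979.

\bibitem{ModAtlas} C.~Jansen, K.~Lux, R.~Parker and R.~Wilson, \emph{An Atlas of Brauer Characters}, Oxford Univ. Press, 1995.

\bibitem{K8} P.~B. Kleidman, The maximal subgroups of the finite $8$-dimensional orthogonal groups $P\Omega_8^+(q)$ and of their automorphism groups, \emph{J. Algebra} 110 (1987), 173--242.

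\bibitem{KG2} P.~B. Kleidman, The maximal subgroups of the Chevalley groups $G_2(q)$ with $q$ odd, the Ree groups ${}^2G_2(q)$, and their automorphism groups, \emph{J. Algebra} 117 (1988), 30--71.

\bibitem{KL} P.~B. Kleidman and M.~W. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge Univ. Press, 1990.

\bibitem{Lee} M.~Lee, Regular orbits of quasisimple linear groups I, \emph{J. Algebra} 586 (2021), 1122--1194; arXiv:1911.05785.

\bibitem{Liebeck} M.~W. Liebeck, On the orders of maximal subgroups of the finite classical groups, \emph{Proc. London Math. Soc.} (3) 50 (1985), 426--446.

\bibitem{Lubeck} F.~L\"ubeck, Small degree representations of finite Chevalley groups in defining characteristic, \emph{LMS J. Comput. Math.} 4 (2001), 135--169.

\bibitem{YLLC} F.-G. Yin, T.~Lan, W.~Liu and O.~Chen, Large maximal subgroups of almost simple classical groups, arXiv:2506.23048 (2025).

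\end{thebibliography}
\end{document}
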